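\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bb}[1]{\llbracket#1\rrbracket}
\newcommand{\on}{\mathbin{\llcorner}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\title{The fundamental class of a metric manifold via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

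\begin{document}

\begin{abstract}
Basso, Marti and Wenger proved that a linearly locally contractible metric space of finite Hausdorff $n$-measure, homeomorphic to a closed oriented smooth $n$-manifold, carries an integral $n$-cycle which represents its fundamental class and whose mass is comparable to the Hausdorff measure. We give an elementary proof of this theorem. The value of the cycle on a tuple of $n+1$ Lipschitz functions is defined as the integral of the winding number of the corresponding map to $\R^{n+1}$. The proof rests on degree theory, basic measure theory and the formal properties of currents. It needs neither Bate's theorem on purely unrectifiable sets nor any isoperimetric inequality or minimal filling.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This article is about integration on a manifold whose metric is only assumed to be compatible with the topology. Such a space need not contain any Lipschitz simplex of positive volume, so it is not clear how to integrate a form $f\,d\pi_1\wedge\dots\wedge d\pi_n$ over it. Basso, Marti and Wenger \cite{BMW} showed that this can be done, and that Stokes' theorem holds, if the space has finite volume and is linearly locally contractible. Their result takes the form of an integral cycle in the sense of Ambrosio--Kirchheim \cite{AK}, called the metric fundamental class. They applied it to Lipschitz-volume rigidity and to relative isoperimetric and Poincar\'e inequalities.

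The proof in \cite{BMW} draws on several deep results. Bate's perturbation theorem \cite{Bate} shows that the current has no boundary. The density bound needed to apply it comes from the filling theorem of Liokumovich--Lishak--Nabutovsky--Rotman \cite{LLNR} and an argument of Kinneberg \cite{Kinneberg}. The lower bound on the mass uses Wenger's isoperimetric inequality and his solution of Plateau's problem in injective spaces \cite{Wenger05,Wenger14}. Uniqueness uses the deformation theorem in finite-dimensional subspaces of $\ell^\infty$. The theorem has since been extended to non-orientable manifolds and manifolds with boundary by Marti \cite{Marti}, and to non-compact manifolds by Cavallucci--Marti--Mondino--Perales \cite{CMMP}. These extensions also rely on Bate's theorem.

We give a proof of the theorem of \cite{BMW} that uses none of these tools. It does not use the compactness, closure or slicing theorems for currents either.

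\subsection{Statement of main results}
All manifolds are connected and of dimension $n\geq1$. A metric space $X$ is \textit{$\Lambda$-linearly locally contractible}, where $\Lambda\geq1$, if the inclusion $B(x,r)\subset B(x,\Lambda r)$ is null-homotopic for all $x\in X$ and $0<r<\Lambda^{-1}\diam X$. We write $H_n^{\rm IC}(X)$ for the $n$-th homology of the chain complex of integral currents in $X$, and $\norm{T}$ for the mass measure of a current $T$. The following is \cite[Theorem~1.1]{BMW}, including the dependence of the constants obtained there.

\begin{theorem}\label{thm:main}
Let $M$ be a closed oriented smooth $n$-manifold with any Riemannian metric. Let $X$ be a $\Lambda$-linearly locally contractible metric space homeomorphic to $M$ with $\Haus^n(X)<\infty$. Then $H_n^{\rm IC}(X)\cong\Z$, and one of its generators $T$ has the following properties.
\begin{enumerate}
\item $\varphi_\#T=\deg(\varphi)\cdot\bb{M}$ for all Lipschitz maps $\varphi\colon X\to M$.
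\item $\norm{T}\leq n^{n/2}\Haus^n$.
\item $\norm{T}(B(x,r))\geq c\,r^n$ for all $x\in X$ and $0\leq r\leq\diam X$, where $c>0$ depends only on $n$ and $\Lambda$.
\end{enumerate}
\end{theorem}

The proof also recovers the rectifiability statement of \cite[Corollary~1.2]{BMW}.

\begin{corollary}\label{cor:rect}
Every space $X$ as in Theorem~\ref{thm:main} is $n$-rectifiable.
\end{corollary}

\subsection{Strategy of proofs}
A Lipschitz map $F=(f,\pi_1,\dots,\pi_n)\colon X\to\R^{n+1}$ has an image of measure zero. At every point $p$ outside the image, $F$ has a winding number $w_F(p)$. We define $T(f,\pi)$ to be the signed volume enclosed by $F$, and compute it by Fubini's theorem in terms of the local degrees of $\pi$:
\begin{equation}\label{eq:intro}
T(f,\pi)=\int_{\R^{n+1}}w_F(p)\,dp=\int_{\R^n}\sum_{x\in\pi^{-1}(y)}f(x)\deg(\pi,x)\,dy.
\end{equation}
The first integral is alternating in the $n+1$ functions. The second is linear in $f$ and continuous in $f$ for the supremum norm. Therefore $T$ is linear and continuous in every entry. The identity $\partial T=0$ and property (1) can be read off from \eqref{eq:intro}.

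What has to be proved is that the integrals converge. We show that $\abs{\deg(\pi,x)}\leq1$ on almost every fiber. The point is that a preimage of non-zero degree persists when $y$ moves, and a volume count shows that it moves in a Lipschitz manner on large sets of values $y$. This also places the points of non-zero degree in a rectifiable set, which is why Bate's theorem is not needed. Both lower bounds, for $\Haus^n$ and for $\norm{T}$, come from one topological fact: a ball in $X$ has no fine cover of multiplicity $n$.

Several ingredients are borrowed. For smooth maps the first equality in \eqref{eq:intro} is a classical identity, and winding numbers have been used in this way for H\"older maps by Z\"ust \cite{Zuest} and Olbermann \cite{Olbermann}. Local degrees are the multiplicities of the current in \cite{BMW}, and Marti--Soultanis \cite{MS} showed that bounds on them are closely tied to its existence. Our proof that a Lipschitz section has degree $\pm1$ adapts \cite[Proposition~5.2]{BMW}. The volume count is of a kind familiar from the regular maps of David--Semmes \cite{DS}. Lemma~\ref{lem:width} and its proof, which we include, are due to Papasoglu \cite{Papasoglu}; see also \cite{Nabutovsky}. Proposition~\ref{prop:cover} is a version of Lebesgue's covering theorem, and the principle that local contractibility forces large width and volume goes back to Gromov \cite{Gromov} and Greene--Petersen \cite{GP}. Lemma~\ref{lem:mass} partitions a set by balls with random radii, as in \cite{CKR}. The new elements are the use of \eqref{eq:intro} to construct the current, the direct proof of the degree bound, and the resulting proofs of uniqueness and of the mass bound.

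\subsection{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:currents} list the standard facts that we use. Section~\ref{sec:volume} contains the covering property and the lower bound for $\Haus^n$. In Section~\ref{sec:proof} we bound the local degree, construct $T$, and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:rect}.

\section{Preliminaries}\label{sec:prelim}

From now on $X$, $M$ and $\Lambda$ are as in Theorem~\ref{thm:main}. We fix a homeomorphism $h\colon X\to M$ and orient $X$ so that $\deg(h)=1$. Reversing this orientation only changes the sign of $T$.

\subsection{Metric notions}
Open and closed balls are denoted by $B(x,r)$ and $\bar B(x,r)$. A family of sets has \textit{multiplicity at most $k$} if no point lies in more than $k$ of its members. If a finite family of closed sets in a compact metric space has this property, then by Lebesgue's lemma every set of sufficiently small diameter meets at most $k$ members.

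Linear local contractibility enters only through the following classical lemma. Put $Q=(6\Lambda)^{n+1}$.

\begin{lemma}\label{lem:extension}
Let $P$ be a finite complex of convex cells of dimension at most $n+1$, let $P_0$ be a subcomplex containing all vertices, and let $0<\delta\leq Q^{-1}\diam X$. Suppose $g\colon P_0\to X$ is continuous and $\diam g(\sigma\cap P_0)\leq\delta$ for every cell $\sigma$ of $P$. Then $g$ extends continuously to $P$ with $\diam g(\sigma)\leq Q\delta$ for every cell $\sigma$.
\end{lemma}

\begin{proof}
Let $\delta_k=(6\Lambda)^k\delta$. Suppose $g$ has been extended over the cells of dimension less than $k$, with images of diameter at most $\delta_{k-1}$. Let $\sigma\not\subset P_0$ be a $k$-cell and $v$ one of its vertices. Every face of $\sigma$ contains a vertex, so $g(\partial\sigma)\subset B(g(v),3\delta_{k-1})$. As $3\Lambda\delta_{k-1}<\diam X$, we can extend $g$ to a map $\sigma\to B(g(v),3\Lambda\delta_{k-1})$. Its image has diameter at most $\delta_k$.
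\end{proof}

\subsection{Orientation and degree}
We use the basic properties of the degree \cite[VIII.4]{Dold}. Let $\pi\colon X\to\R^n$ be continuous and $U\subset X$ open. The degree $\deg(\pi,U,y)$ is a locally constant function of $y\in\R^n\setminus\pi(\partial U)$, and it vanishes if $y\notin\pi(U)$. If $U\cap\pi^{-1}(\pi(x))=\{x\}$, then the \textit{local degree} $\deg(\pi,x)$ is the integer given by the homomorphism
\[
\pi_*\colon H_n(U,U\setminus x)\to H_n(\R^n,\R^n\setminus\pi(x))
\]
of oriented infinite cyclic groups. If $x$ is not isolated in its fiber, we put $\deg(\pi,x)=0$. The degree over a finite fiber is the sum of the local degrees, and the same holds for maps to the sphere $\Sph^n$. Since $\pi$ is not surjective, this gives
\begin{equation}\label{eq:sum-zero}
\sum_{x\in\pi^{-1}(y)}\deg(\pi,x)=0\qquad\text{whenever $\pi^{-1}(y)$ is finite.}
\end{equation}

The function $\deg(\pi,\cdot)$ is Borel. Indeed, for open $U$ let $G_U$ be the set of $x\in U$ with $\overline U\cap\pi^{-1}(\pi(x))=\{x\}$. The set $\overline U\setminus G_U$ is $\sigma$-compact, and on $G_U$ the function $\deg(\pi,x)=\deg(\pi,U,\pi(x))$ is continuous. As $U$ runs through a countable base, the sets $G_U$ cover all points that are isolated in their fibers.

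\subsection{Hausdorff measure}
We normalize $\Haus^k$ to agree with Lebesgue measure on $\R^k$, and denote by $\omega_k$ the volume of the unit ball. A set is \textit{$k$-rectifiable} if $\Haus^k$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^k$. Since $\Haus^{n+1}(X)=0$, every Lipschitz image of $X$ in $\R^{n+1}$ is a compact null set.

If $u$ is a $1$-Lipschitz function on a metric space, $A$ is a subset and $k\geq1$, the coarea inequality \cite[2.10.25]{Federer} and the bound $2\omega_{k-1}\leq k\omega_k$ give
\begin{equation}\label{eq:coarea}
\int_\R^*\Haus^{k-1}(A\cap u^{-1}(s))\,ds\leq k\,\Haus^k(A).
\end{equation}
If $\pi\colon X\to\R^n$ is Lipschitz, then by \cite[2.10.10--11]{Federer} the formula
\begin{equation}\label{eq:nu}
\nu_\pi(A)=\int_{\R^n}\#\big(A\cap\pi^{-1}(y)\big)\,dy
\quad\text{defines a Borel measure}\quad
\nu_\pi\leq\Lip(\pi)^n\Haus^n.
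\end{equation}
In particular, almost every fiber of $\pi$ is finite, and $\int g\,d\nu_\pi=\int_{\R^n}\sum_{x\in\pi^{-1}(y)}g(x)\,dy$ for bounded Borel functions $g$.

For a finite Borel measure $\mu$ on $X$ let $\Theta^*(\mu,x)=\limsup_{r\to0}\mu(B(x,r))/(\omega_nr^n)$. By \cite[2.10.19]{Federer}, we have $\Theta^*(\Haus^n,\cdot)\leq1$ at $\Haus^n$-almost every point, and
\begin{equation}\label{eq:density}
\Theta^*(\mu,\cdot)\geq t\quad\text{$\Haus^n$-almost everywhere}\qquad\Longrightarrow\qquad\mu\geq t\,\Haus^n.
\end{equation}

\section{Background on currents}\label{sec:currents}

We follow \cite{AK}. A \textit{$k$-current} in a complete metric space is a multilinear functional $T(f,\pi)=T(f,\pi_1,\dots,\pi_k)$ of Lipschitz functions, with $f$ bounded, that satisfies three axioms. It is \textit{continuous} when the $\pi_i$ converge pointwise with bounded Lipschitz constants. It is \textit{local}, meaning that it vanishes if some $\pi_i$ is constant on $\{f\neq0\}$. It has \textit{finite mass}, meaning that
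\[
\abs{T(f,\pi)}\leq\prod_{i=1}^k\Lip(\pi_i)\int\abs{f}\,d\mu
\]
for some finite Borel measure $\mu$. The least such measure is $\norm{T}$. The functional extends to bounded Borel $f$ by density in $L^1(\norm{T})$, and one sets
\begin{gather*}
(T\on A)(f,\pi)=T(\one_Af,\pi),\qquad\varphi_\#T(f,\pi)=T(f\circ\varphi,\pi\circ\varphi),\\
\partial T(f,\pi_1,\dots,\pi_{k-1})=T(1,f,\pi_1,\dots,\pi_{k-1}).
\end{gather*}
The basic examples are $\bb{\theta}(f,\pi)=\int_{\R^k}\theta f\det D\pi$ for $\theta\in L^1(\R^k)$, and $\bb{M}(f,\pi)=\int_Mf\det D\pi$. By the chain rule \cite[Theorem~3.5]{AK} and continuity, a $k$-current in $\R^k$ is determined by its values on the tuples $(f,\id)$.

A $k$-current $T$ is \textit{integer rectifiable} \cite[Definition~4.2]{AK} if two conditions hold:
\begin{itemize}
\item $\norm{T}$ is concentrated on a $k$-rectifiable set and vanishes on $\Haus^k$-null sets;
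\item for every open set $A$ and every Lipschitz map $\pi$ to $\R^k$ there is $\theta\in L^1(\R^k,\Z)$ with $\pi_\#(T\on A)=\bb{\theta}$.
\end{itemize}
This is equivalent to the definition by bi-Lipschitz charts used in \cite{BMW}; see \cite[Theorem~4.5]{AK}. If $\partial T$ is a current as well, then $T$ is \textit{integral}. The group of integral $k$-currents is denoted by $\bI_k$. Since $\bI_{n+1}(X)=0$, the group $H_n^{\rm IC}(X)$ consists of the cycles in $\bI_n(X)$.

In Euclidean space, integral currents with compact support are the classical ones \cite[Theorem~11.1]{AK}. We need two facts about them.
\begin{itemize}
\item \textit{Constancy} \cite[4.1.7, 4.1.31]{Federer}. Every cycle in $\bI_n(M)$ is an integer multiple of $\bb{M}$. Every cycle in $\bI_{n+1}(\R^{n+1})$ with compact support is zero.
\item \textit{Homotopy}. Let $S\in\bI_n(X)$ be a cycle and let $F,G\colon X\to\R^k$ be Lipschitz with $\abs{F-G}\leq\eta$. Then $F_\#S-G_\#S=\partial R$ for some $R\in\bI_{n+1}(\R^k)$ supported in the closed $\eta$-neighborhood of $F(X)$. This is the affine homotopy formula \cite[4.1.9]{Federer}, applied to $(F,G)_\#S$ and the two projections $\R^k\times\R^k\to\R^k$.
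\end{itemize}

\section{Covers and the Hausdorff measure of balls}\label{sec:volume}

This section gives a direct proof of the following bound, which is contained in \cite[Theorem~4.1]{BMW}.

\begin{theorem}\label{thm:volume}
There is $c_0>0$, depending only on $n$ and $\Lambda$, such that $\Haus^n(B(x,r))\geq c_0r^n$ for all $x\in X$ and $0<r\leq\diam X$.
\end{theorem}

We start with the topological ingredient, which will be used again for the mass bound. For the rest of the paper we put $\eps=1/(5Q^2)$.

\begin{proposition}\label{prop:cover}
Let $x\in X$ and $0<r\leq\diam X$. No finite family of closed subsets of $X$ of diameter at most $\eps r$ and multiplicity at most $n$ covers $\bar B(x,r)$.
\end{proposition}

\begin{proof}
Suppose that non-empty sets $A_1,\dots,A_N$ form such a cover, and pick $p_i\in A_i$. Triangulate $X$ so finely that each simplex has diameter at most $\eps r$ and meets at most $n$ of the $A_i$. For a vertex $v\in\bar B(x,r)$ choose $i$ with $v\in A_i$ and put $\psi(v)=p_i$. For all other vertices put $\psi(v)=v$. Let $\Sigma$ be the abstract simplicial complex whose simplices are the images under $\psi$ of the vertex sets of simplices of $X$. Then $\psi$ defines a simplicial map $X\to\Sigma$.

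The vertex set of a simplex of $\Sigma$ is a subset of $X$ of diameter at most $3\eps r$. Lemma~\ref{lem:extension} yields a map $g\colon\Sigma\to X$ which sends each vertex to itself and each simplex to a set of diameter at most $3Q\eps r<r$. For every simplex $\sigma$ of $X$, the set $\sigma\cup g(\psi(\sigma))$ has diameter at most $5Q\eps r=r/Q$. Applying Lemma~\ref{lem:extension} to $P=X\times[0,1]$ and $P_0=X\times\{0,1\}$, we see that $g\circ\psi$ is homotopic to the identity.

An $n$-simplex with all vertices in $\bar B(x,r)$ is collapsed by $\psi$, since its vertices have at most $n$ distinct images. Any other $n$-simplex $\sigma$ has a vertex $v=g(\psi(v))$ with $d(v,x)>r$, and so $x\notin g(\psi(\sigma))$. Thus the fundamental class $[X]=g_*\psi_*[X]$ is represented by a cycle in $X\setminus x$. This is impossible, because $[X]$ maps to a generator of $H_n(X,X\setminus x)$.
\end{proof}

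The next lemma, due to Papasoglu \cite{Papasoglu}, produces such covers when the measure is small.

\begin{lemma}\label{lem:width}
For every integer $k\geq0$ there is $\kappa_k>0$ with the following property. Let $Y$ be a compact metric space and $R>0$, and suppose $\Haus^k(B(p,R))<\kappa_kR^k$ for all $p\in Y$. Then $Y$ has a finite cover of multiplicity at most $k$ by closed sets of diameter less than $2R$.
\end{lemma}

\begin{proof}
With $\kappa_0=1$, the hypothesis for $k=0$ says that $Y$ is empty. Let $k\geq1$, and put $\kappa_k=\kappa_{k-1}/(3k2^{k-1})$ and $a=k\kappa_kR^{k-1}$. By \eqref{eq:coarea}, for every $p\in Y$ there is $s\in(R/2,R)$ such that $S_p=\{z:d(p,z)=s\}$ satisfies $\Haus^{k-1}(S_p)\leq2a$. Write $B_p=B(p,s)$.

Call a closed set $Z\subset Y$ \textit{separating} if $Y\setminus Z$ is the disjoint union of finitely many open sets $U_i$ of diameter less than $2R$. If finitely many of the $B_p$ cover $Y$, then the union of the corresponding $S_p$ is separating and has finite measure. So we can choose a separating set $Z$ whose $\Haus^{k-1}$-measure exceeds the infimum over all separating sets by less than $a$.

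For each $p$, the set $(Z\setminus B_p)\cup S_p$ is also separating, with pieces $B_p$ and $U_i\setminus(B_p\cup S_p)$. Comparing its measure with that of $Z$ gives
\[
\Haus^{k-1}(Z\cap B(p,R/2))\leq\Haus^{k-1}(Z\cap B_p)<3a=\kappa_{k-1}(R/2)^{k-1}.
\]
By induction, $Z$ has a finite cover of multiplicity at most $k-1$ by closed sets of diameter less than $R$. For small $\eta>0$, the closed $\eta$-neighborhoods of these sets in $Y$ still have multiplicity at most $k-1$, and their diameters are less than $2R$. The sets $\{z\in U_i:d(z,Z)\geq\eta\}$ are closed and pairwise disjoint. Adding them gives the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $Y=\bar B(x,r/2)$ and $R=\eps r/4$. By Proposition~\ref{prop:cover} the conclusion of Lemma~\ref{lem:width} fails for $k=n$. Hence $\Haus^n(Y)\geq\kappa_nR^n$, and we may take $c_0=\kappa_n(\eps/4)^n$.
\end{proof}

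\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Rectifiability is preserved under countable unions. We can therefore fix an $n$-rectifiable Borel set $E\subset X$ of largest possible $\Haus^n$-measure. Every $n$-rectifiable Borel subset of $X$ lies in $E$ up to a null set. The main step is the following bound on local degrees.

\begin{proposition}\label{prop:degree}
If $\pi\colon X\to\R^n$ is Lipschitz, then $\abs{\deg(\pi,\cdot)}\leq\one_E$ holds $\nu_\pi$-almost everywhere.
\end{proposition}

\begin{proof}
We may assume that $\pi$ is $1$-Lipschitz. Let $\mu$ be the image of $\Haus^n$ under $\pi$. This is a finite measure on $\R^n$, so its maximal function $m(y)=\sup_{r>0}r^{-n}\mu(B(y,r))$ is finite almost everywhere.

Consider the countably many triples $(U,D,L)$, where $U$ belongs to a fixed countable base of $X$, where $D\subset\R^n\setminus\pi(\partial U)$ is an open ball with rational center and radius, and where $L\in\N$. For such a triple let $K$ be the set of all $y\in D$ such that
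\[
m(y)\leq L,\qquad U\cap\pi^{-1}(y)\text{ is a single point }s(y),\qquad\deg(\pi,s(y))\neq0.
\]
Every $x\in X$ with $\deg(\pi,x)\neq0$ and $m(\pi(x))<\infty$ lies in $s(K)$ for some triple. It therefore suffices to fix a triple and show that $s(y)\in E$ and $\abs{\deg(\pi,s(y))}=1$ for almost every $y\in K$.

We first show that $s\colon K\to X$ is Lipschitz. Let $y,y'\in K$ be distinct and put $\rho=\abs{y-y'}$ and $\ell=d(s(y),s(y'))$. Note that $\rho\leq\ell\leq\diam X$. Let $W=D\cap B(y,2\rho)$, and let $V$ be the component of the open set $U\cap\pi^{-1}(W)$ that contains $s(y)$. Then $V$ is open. A point of $\partial V$ lies in $\partial U$ or outside $\pi^{-1}(W)$, so $\pi(\partial V)$ does not meet the convex set $W$. Hence
\[
\deg(\pi,V,y')=\deg(\pi,V,y)=\deg(\pi,s(y))\neq0.
\]
Thus $V$ contains a preimage of $y'$, which can only be $s(y')$. Since $V$ is connected, it contains a point at distance $2j\rho$ from $s(y)$ for every integer $0\leq j\leq\ell/(2\rho)$. The balls of radius $\rho$ about these points are disjoint, and $\pi$ maps them into $B(y,3\rho)$. By Theorem~\ref{thm:volume},
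\[
\frac{\ell}{2\rho}\,c_0\rho^n\leq\mu(B(y,3\rho))\leq L(3\rho)^n.
\]
So $s$ is $\lambda$-Lipschitz for some $\lambda\geq1$. It extends to a Lipschitz map on the compact set $\overline K$, whose image lies in $E$ up to an $\Haus^n$-null set. As $\pi$ maps null sets to null sets, $s(y)\in E$ for almost every $y\in K$.

Almost every $y\in K$ is a Lebesgue density point of $\overline K$. Fix such a point and put $\eta=1/(6Q\lambda)$. For small $r>0$, every point of the cube $P=y+[-r,r]^n$ is at distance less than $\eta r$ from $K$. Subdivide $P$ into cubes of diameter at most $\eta r$. For each vertex $v$ choose $y_v\in K$ with $\abs{y_v-v}<\eta r$ and put $g(v)=s(y_v)$. Lemma~\ref{lem:extension}, with $\delta=3\lambda\eta r$, extends $g$ to a map $P\to X$ which sends each small cube to a set of diameter at most $r/2$. If $z$ lies in a small cube with vertex $v$, then
\[
\abs{\pi(g(z))-z}\leq d(g(z),g(v))+\abs{y_v-v}+\abs{v-z}\leq r/2+2\eta r<r.
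\]
Moreover $d(g(z),s(y))\leq r/2+\lambda(\sqrt n+1)r$, so $g(P)\subset U$ if $r$ is small. We obtain maps of pairs
\[
(P,\partial P)\xrightarrow{\ g\ }(U,U\setminus s(y))\xrightarrow{\ \pi\ }(\R^n,\R^n\setminus y),
\]
and the straight-line homotopy joins their composition to the inclusion through maps of pairs. On $H_n$ the composition is therefore an isomorphism of infinite cyclic groups. Hence $\deg(\pi,s(y))=\pm1$.
\end{proof}

We turn to the construction of $T$. Orient $\Sph^n$ so that the projection to the last $n$ coordinates preserves orientation near $e=(1,0,\dots,0)$. For a Lipschitz map $F\colon X\to\R^{n+1}$ and $p\notin F(X)$, the \textit{winding number} $w_F(p)$ is the degree of
\[
\frac{F-p}{\abs{F-p}}\colon X\to\Sph^n.
\]
It is a locally constant function on an open set of full measure.

\begin{lemma}\label{lem:winding}
If $F=(f,\pi)\colon X\to\R\times\R^n$ is Lipschitz, then $w_F$ is integrable and
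\begin{equation}\label{eq:T}
\int_{\R^{n+1}}w_F(p)\,dp=\int_Xf\,\deg(\pi,\cdot)\,d\nu_\pi.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=(t,y)\notin F(X)$ with $\pi^{-1}(y)$ finite. The preimage of $e$ under $(F-p)/\abs{F-p}$ consists of the points $x\in\pi^{-1}(y)$ with $f(x)>t$. The last $n$ coordinates of this map are a positive multiple of $\pi-y$, so its local degree at such a point is $\deg(\pi,x)$. Summing and using \eqref{eq:sum-zero}, we get
\[
w_F(t,y)=\sum_{x\in\pi^{-1}(y)}\deg(\pi,x)\big(\one_{\{t<f(x)\}}-\one_{\{t<0\}}\big).
\]
As a function of $t$, the term in parentheses has integral $f(x)$ and $L^1$-norm $\abs{f(x)}$. By Proposition~\ref{prop:degree} it follows that $\int\abs{w_F}\leq\int\abs{f}\,d\nu_\pi<\infty$. Fubini's theorem now gives \eqref{eq:T}.
\end{proof}

We define $T(f,\pi)$ to be the common value of the two sides of \eqref{eq:T}.

\begin{proposition}\label{prop:current}
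The functional $T$ is an integral $n$-cycle with $\norm{T}\leq n^{n/2}\Haus^n\on E$. It satisfies $\varphi_\#T=\deg(\varphi)\cdot\bb{M}$ for all Lipschitz maps $\varphi\colon X\to M$.
\end{proposition}

\begin{proof}
Exchanging two coordinates of $\R^{n+1}$ preserves Lebesgue measure and changes the sign of winding numbers. So the left side of \eqref{eq:T} is alternating in $f,\pi_1,\dots,\pi_n$. The right side is linear in $f$, and hence $T$ is multilinear.

If every $\pi_i$ is $1$-Lipschitz, then $\Lip(\pi)\leq\sqrt n$. Thus \eqref{eq:nu}, Proposition~\ref{prop:degree} and scaling show that, for all $(f,\pi)$,
\[
\abs{T(f,\pi)}\leq n^{n/2}\prod_{i=1}^n\Lip(\pi_i)\int_E\abs{f}\,d\Haus^n.
\]
Since $T$ is alternating, $\abs{T(f,\pi)}$ is at most a constant times the supremum norm of any one entry times the Lipschitz constants of the others. This implies continuity, because on the compact space $X$ pointwise convergence with bounded Lipschitz constants is uniform. If some $\pi_i$ is constant on $\{f\neq0\}$, then $\pi$ maps this set into a hyperplane, so the set is $\nu_\pi$-null and $T(f,\pi)=0$. Hence $T$ is a current with the stated mass bound. By \eqref{eq:sum-zero} we have $T(1,\pi)=0$ for all $\pi$, that is, $\partial T=0$.

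By density, $T(f,\pi)$ equals the right side of \eqref{eq:T} for all bounded Borel $f$. For open $A\subset X$ this gives $\pi_\#(T\on A)(g,\id)=\int g\,\theta\,dy$, where
\[
\theta(y)=\sum_{x\in A\cap\pi^{-1}(y)}\deg(\pi,x)
\]
is integrable and integer valued. So $\pi_\#(T\on A)=\bb{\theta}$. As $E$ is rectifiable, $T$ is integral.

Finally, let $\varphi\colon X\to M$ and $G=(g,\tau)\colon M\to\R\times\R^n$ be Lipschitz. Outside the null set $G(M)$ we have $w_{G\circ\varphi}=\deg(\varphi)\,w_G$. Lemma~\ref{lem:winding} applies to $M$ in place of $X$, and therefore
\[
\varphi_\#T(g,\tau)=\deg(\varphi)\int_Mg\,\deg(\tau,\cdot)\,d\nu_\tau.
\]
By Rademacher's theorem and the area formula, $\tau$ has an invertible differential at $\nu_\tau$-almost every point. At such a point the local degree is the sign of $\det D\tau$. Using the area formula again, the last integral equals $\int_Mg\det D\tau=\bb{M}(g,\tau)$.
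\end{proof}

Next we show that there are no other cycles.

\begin{proposition}\label{prop:generator}
The cycle $T$ is non-zero, and every cycle $S\in\bI_n(X)$ is an integer multiple of $T$.
\end{proposition}

\begin{proof}
Embed $M$ smoothly in some $\R^k$ and fix a Lipschitz retraction of a neighborhood onto $M$. Approximating $h$ by Lipschitz maps to $\R^k$ and retracting, we find Lipschitz maps $\varphi_j\colon X\to M$ of degree one that converge uniformly to $h$. Then $\varphi_{j\#}T=\bb{M}$, so $T\neq0$.

For large $i$ and $j$, the homotopy formula and the retraction show that $\varphi_{i\#}S-\varphi_{j\#}S$ bounds an element of $\bI_{n+1}(M)=0$. By constancy there is thus a single $m\in\Z$ with $\varphi_{j\#}S=m\bb{M}$ for all large $j$. The cycle $S'=S-mT$ satisfies $\varphi_{j\#}S'=0$ for these $j$.

Let $F=(f,\pi)\colon X\to\R^{n+1}$ be Lipschitz and let $\eta>0$. Choose a Lipschitz map $\psi\colon M\to\R^{n+1}$ with $\abs{\psi-F\circ h^{-1}}<\eta/2$. For large $j$, the map $G=\psi\circ\varphi_j$ satisfies $\abs{F-G}\leq\eta$ and $G_\#S'=0$. Hence $F_\#S'=\partial R$ for some $R\in\bI_{n+1}(\R^{n+1})$ supported in the closed $\eta$-neighborhood of $F(X)$. By constancy, $R$ does not depend on $\eta$. It is therefore supported in the null set $F(X)$, and so $R=0$. We conclude that $F_\#S'=0$. Evaluating on the coordinate functions, with the first one truncated outside $F(X)$, gives $S'(f,\pi)=0$. Thus $S=mT$.
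\end{proof}

It remains to bound the mass from below. If all components of $\pi$ are $1$-Lipschitz, then $\abs{T(f,\pi)}\leq\int\abs{f}\,d\norm{T}$. Taking for $f$ the sign of $\deg(\pi,\cdot)$ on a Borel set $A$, and zero elsewhere, we obtain
\begin{equation}\label{eq:mass-degree}
\int_{\R^n}\sum_{z\in A\cap\pi^{-1}(y)}\abs{\deg(\pi,z)}\,dy\leq\norm{T}(A).
\end{equation}
So we have to find many points of non-zero degree. Proposition~\ref{prop:cover} provides them.

\begin{lemma}\label{lem:mass}
Let $x\in X$, $0<r\leq\diam X$ and $\rho=\eps r/8$. If $\bar B(x,r)$ is covered by $N$ balls $B(p_i,\rho)$ with $p_i\in\bar B(x,r)$, then $\norm{T}(B(x,2r))\geq(\rho/N)^n$.
\end{lemma}

\begin{proof}
Let $u_i=d(p_i,\cdot)$. For $I\subset\{1,\dots,N\}$ and $t\in\R^N$ write $u_I=(u_i)_{i\in I}$ and $t_I=(t_i)_{i\in I}$. For almost every $t\in(2\rho,3\rho)^N$, the set $u_I^{-1}(t_I)$ is finite whenever $\abs{I}=n$ and empty whenever $\abs{I}=n+1$. We claim that every such $t$ satisfies
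\begin{equation}\label{eq:claim}
\sum_{\abs{I}=n}\ \sum_{z\in u_I^{-1}(t_I)}\abs{\deg(u_I,z)}\geq1.
\end{equation}
All points $z$ in this sum lie in $B(x,2r)$. Integrating \eqref{eq:claim} over $t$ and using \eqref{eq:mass-degree} therefore gives $\rho^N\leq N^n\rho^{N-n}\norm{T}(B(x,2r))$, which is the lemma.

Suppose \eqref{eq:claim} fails. Let $Z$ be the finite set of points at which $n$ of the equations $u_i=t_i$ hold. Each $z\in Z$ satisfies exactly $n$ of them, and we let $I(z)$ be the set of their indices. Choose pairwise disjoint closed coordinate discs $D_z$ centered at the points $z\in Z$. Take them so small that on $D_z$ we have $\abs{u_{I(z)}-t_{I(z)}}<\rho/2$, and $u_j\neq t_j$ for all $j\notin I(z)$. For $I=I(z)$, the map
\[
u_I\colon\partial D_z\to B(t_I,\rho/2)\setminus\{t_I\}
\]
has degree $\deg(u_I,z)=0$. By Hopf's theorem it extends to a map from $D_z$ into the same punctured ball. Replace $u_I$ on $D_z$ by this extension, for each $z\in Z$. We obtain continuous functions $v_1,\dots,v_N$ with $\abs{v_i-u_i}<\rho$ such that at no point of $X$ do $n$ of the equations $v_i=t_i$ hold.

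Now consider the closed sets
\[
A_i=\{v_i\leq t_i\}\cap\bigcap_{j<i}\{v_j\geq t_j\}.
\]
They lie in $B(p_i,4\rho)$, so their diameters are at most $\eps r$. They cover $\bar B(x,r)$, since $v_i<t_i$ on $B(p_i,\rho)$ and a point belongs to $A_i$ for the least $i$ with $v_i\leq t_i$. A point of $A_{i_0}\cap\dots\cap A_{i_n}$ with $i_0<\dots<i_n$ would satisfy $v_{i_k}=t_{i_k}$ for $k=0,\dots,n-1$. So the multiplicity is at most $n$, which contradicts Proposition~\ref{prop:cover}.
\end{proof}

\begin{proposition}\label{prop:lower}
There is $c_1>0$, depending only on $n$ and $\Lambda$, such that $\norm{T}\geq c_1\Haus^n$.
\end{proposition}

\begin{proof}
For $\Haus^n$-almost every $x$ we have $\Haus^n(B(x,2r))\leq2\omega_n(2r)^n$ for all small $r$. Fix such $x$ and $r$, let $\rho=\eps r/8$, and choose a maximal $\rho$-separated set $p_1,\dots,p_N$ in $\bar B(x,r)$. The balls $B(p_i,\rho/2)$ are disjoint and lie in $B(x,2r)$. By Theorem~\ref{thm:volume},
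\[
N\leq N_0:=2\omega_nc_0^{-1}(32/\eps)^n.
\]
The balls $B(p_i,\rho)$ cover $\bar B(x,r)$, so Lemma~\ref{lem:mass} gives $\norm{T}(B(x,2r))\geq(\rho/N_0)^n$. Hence $\Theta^*(\norm{T},x)\geq c_1:=\omega_n^{-1}(\eps/(16N_0))^n$, and \eqref{eq:density} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:generator}, the group $H_n^{\rm IC}(X)$ is generated by the non-zero element $T$. It is contained in a real vector space, so it is infinite cyclic. Properties (1) and (2) are part of Proposition~\ref{prop:current}. Proposition~\ref{prop:lower} and Theorem~\ref{thm:volume} give (3) with $c=c_0c_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Propositions~\ref{prop:lower} and~\ref{prop:current} give $c_1\Haus^n(X\setminus E)\leq\norm{T}(X\setminus E)=0$, and $E$ is $n$-rectifiable.
\end{proof}

\end{document}
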